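\documentclass{amsart}
\usepackage{amsmath,amssymb,amscd}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\diag}{\operatorname{diag}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{An elementary proof of the bordism version of the h-principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sadykov proved that the solutions and the stable formal solutions of an open stable differential relation on maps of dimension $d$ define equivalent cohomology theories, provided that $d<1$ or all Morse functions are solutions. We give a short proof that uses no h-principle. A stable formal solution is a genuine solution with extra variables. All but one of these variables are removed by passing to level sets of explicit circle valued functions, and the last one is absorbed by the classifying space.
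\end{abstract}

\maketitle

\section{Introduction}

An h-principle compares the solutions of a differential relation with its formal solutions up to homotopy. The \emph{b-principle}, formulated by Sadykov \cite{Sa}, makes the comparison up to bordism, and so places it in stable homotopy theory.

Fix an integer $d$ and an open stable differential relation $\cR$ on maps of dimension $d$, that is, on maps $V\to N$ with $\dim V-\dim N=d$. Proper solutions of $\cR$ have a moduli space $\M$, and proper stable formal solutions have a moduli space $h\M$. Disjoint union turns both into $\Gamma$-spaces. Their Segal spectra represent cohomology theories $k^*_\cR$ and $h^*_\cR$, and the canonical map from $\M$ to $h\M$ induces a transformation $\mathfrak A_\cR\colon k^*_\cR\to h^*_\cR$.

\begin{definition}
The \emph{b-principle} holds for $\cR$ if $h\M$ is an infinite loop space and the canonical map induces weak equivalences $B^n\M\to B^nh\M$ for all $n\ge1$, so that $\mathfrak A_\cR$ is an equivalence.
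\end{definition}

\begin{theorem}[Sadykov \cite{Sa}]\label{main}
Suppose that $d<1$, or that $d\ge 1$ and all Morse functions on manifolds of dimension $d+1$ are solutions of $\cR$. Then the b-principle holds for $\cR$.
\end{theorem}

\begin{example}
The Pontrjagin-Thom construction identifies $h\M$ with the infinite loop space of a Thom spectrum. For coverings, Theorem~\ref{main} then becomes the Barratt-Priddy-Quillen theorem \cite{BP}, and for immersions it gives the theorem of Wells \cite{We}. We use neither of these results.
\end{example}

Bordism groups of more general singular maps were identified by Eliashberg \cite{El}, Ando \cite{An}, Sz\H{u}cs \cite{Sz} and Sadykov \cite{Sa2, Sa3}. The proof of Theorem~\ref{main} in \cite{Sa} first models both classifying spaces by means of cocycle sheaves of category valued partial $\Gamma$-sheaves. It then integrates formal solutions near regular fibers and breaks them there, destabilizes them, and applies Gromov's h-principle for open manifolds \cite{Gro}. The general delooping method of Kupers \cite{Ku} also starts from Gromov's theory.

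In the proof below, integration, destabilization and the h-principle are all replaced by one formula: a level set of the function $\theta+Ky$ in Lemma~\ref{stair}. The cocycle sheaves are replaced by one bisimplicial set, and formal solutions never have to be broken. Apart from standard differential topology and simplicial homotopy theory, we quote only Mather's criterion for stability and Segal's basic results on $\Gamma$-spaces.

Several ideas are borrowed. Long families and their breaking (\S\ref{s:break}) are taken from \cite{Sa}. Resolving a long family by its cuts is the method of \cite{MW, GMTW, GR}. Framed solutions are a variant of the framed $\tau$-maps of Sz\H{u}cs \cite{Sz}, who proved a counterpart of Lemma~\ref{stair} for $d<0$ from a stratified version of the compression theorem \cite{RS}. We have not seen our formula elsewhere, but it is a relative of the corrugations in \cite{Gro, EM}, and of Tischler's perturbation of a closed $1$-form to one with compact leaves \cite{Ti}.

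\subsection{Organization of the paper}
Sections \ref{s:rel} and \ref{s:mod} contain the definitions. In \S\S\ref{s:cuts}--\ref{s:stair} we identify $\pi_{n+1}B\M$ with a set $C(n+1,1)$ of concordance classes of solutions with one extra variable. We also show that adding further variables gives bijections
\[
C(n+1,1)\longrightarrow C(n+2,2)\longrightarrow C(n+3,3)\longrightarrow\cdots.
\]
In \S\ref{s:formal} we observe that the colimit is $\pi_nh\M$, and in \S\ref{s:proof} we deduce the theorem. The Appendix proves the routine fact that homotopy groups of moduli spaces are sets of concordance classes.

\section{Differential relations}\label{s:rel}

A map germ $F$ \emph{unfolds} $f$ if $f$ is the restriction of $F$ over a submanifold of the target transverse to $F$. In suitable coordinates, $F(x,v)=(f(x)+p(x,v),v)$ with $p(x,0)=0$. A germ $f$ is \emph{stable} if all its unfoldings are trivial, hence isomorphic to $f\times\id$.

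Mather's criterion \cite{Ma}, \cite[Chapter III]{GWPL} says that $f\colon(\R^m,0)\to(\R^n,0)$ is stable if and only if every germ of a map $\R^m\to\R^n$ can be written as
\begin{equation}\label{mather}
df\cdot\xi+\textstyle\sum_i f_i\eta_i+c,
\end{equation}
where $\xi,\eta_i$ are germs of vector functions and $c\in\R^n$ is constant. By Nakayama's lemma, it suffices to check this modulo terms of order $>n$, and for stable $f$ every germ vanishing to order $n$ has the form (\ref{mather}) with $c=0$. In particular, stability is an open condition on a finite jet, and it passes from $f$ to $f\times\id$.

An \emph{open stable differential relation} $\cR$ is an open, coordinate invariant set of jets, of a fixed finite order, of stable germs of dimension $d$, where $f$ is identified with $f\times\id_\R$. An \emph{$\cR$-germ} is a germ having a stable unfolding whose jet is in $\cR$. A \emph{solution}, or \emph{$\cR$-map}, is a map all of whose germs are $\cR$-germs. We need only three properties.

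\begin{lemma}\label{rel}\
\begin{enumerate}
\item[(R1)] If $F$ unfolds $f$, then $F$ is an $\cR$-germ if and only if $f$ is.
\item[(R2)] If $f$ is an $\cR$-germ, then for some $r$ so is every germ whose $r$-jet is close to that of $f$.
\item[(R3)] A point at which an $\cR$-map is not a submersion is isolated among such points in its fiber.
\end{enumerate}
\end{lemma}

\begin{proof}
A stable unfolding of $F$ is one of $f$. Conversely, let $F=(f+p,v)$, and let $F'=(f+q,v')$ be a stable unfolding of $f$ with jet in $\cR$. Then $(f+p+q,v,v')$ unfolds both $F$ and $F'$, so it is isomorphic to $F'\times\id$. This proves (R1).

If the jet of $g$ is close to that of $f$, then $(g+q,v')$ is a stable unfolding of $g$ with jet in $\cR$. This proves (R2).

It suffices to prove (R3) for a stable germ $f$. Applying (\ref{mather}) with $c=0$ to the germs $x_j^ne_l$, where $e_l$ are the basis vectors of $\R^n$, we see that $df$ is onto at all small $x\ne0$ with $f(x)=0$.
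\end{proof}

By (R1), a transverse pullback of an $\cR$-map $f$ is an $\cR$-map, since it is unfolded by $f\times \id$.

\section{The moduli spaces $\M$ and $h\M$}\label{s:mod}

A \emph{family} over a manifold $N$ is a submanifold $V\subset N\times\R^t$ of dimension $\dim N+d$. We write $f\colon V\to N$ for the projection and $\nu$ for the normal bundle. We use three kinds of families.

\begin{itemize}
\item A family is \emph{genuine} if $f$ is an $\cR$-map.
\item A \emph{formal} family is equipped with $\cR$-germs $F_x\colon(\R^t,0)\to(\nu_x,0)$ depending smoothly on $x\in V$.
\item A \emph{holonomic} family is a genuine family equipped with \emph{equations}. These are germs $G_x\colon(N\times\R^t,x)\to(\nu_x,0)$, depending smoothly on $x\in V$, such that $G_x$ vanishes on $V$ and $d_xG_x$ is the quotient map.
\end{itemize}

We identify $V$ with its image in $N\times\R^{t+1}$, multiplying $F_x$ and $G_x$ by $\id_\R$. Families of each kind pull back along maps transverse to $f$. Formal families are the normal stable formal solutions of \cite{Sa}. There $F_x$ need only depend continuously on $x$; by (R2) and smooth approximation of jets, this makes no difference up to concordance.

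A holonomic family is formal, with
\[
F_x(z)=G_x(x+z),\qquad z\in\R^t.
\]
Indeed, $(\mathrm{pr}_N,G_x)$ unfolds both $f$ and $F_x$, so (R1) applies. This is the formal solution that \cite{Sa} assigns to $f$: if $V$ projects to $\R^t$ by an embedding with tubular coordinates $(v,n)$, we may take $G_x(y,v,n)=(f(v)-y,n)$ in exponential coordinates $y$ on $N$, and then $F_x=f\times\id$.

A family is \emph{proper} if $f$ is proper. A family over the simplex $\Delta^q$ is the germ, along the part lying over $\Delta^q$, of a family over the affine hull of $\Delta^q$ for which $f$ is transverse to all faces. Properness conditions are imposed only over $\Delta^q$.

Proper genuine, formal and holonomic families over simplices form simplicial sets $\M$, $h\M$ and $\M'$, each based at the empty family. Let $A$ be any of them, and let $A(\mathbf p)$ consist of $p$-tuples of disjoint families. Taking unions makes $A$ a $\Gamma$-space. The Segal maps $A(\mathbf p)\to A^p$ are weak equivalences, because the $j$-th family can be moved to height $j$ in a new coordinate of $\R^{t+1}$. The \emph{canonical map} is the zigzag of $\Gamma$-spaces
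\[
\M\longleftarrow\M'\longrightarrow h\M .
\]

The classifying space $BA$ is the diagonal of the bisimplicial set $[p]\mapsto A(\mathbf p)$. Thus a $p$-simplex of $BA$ is a tuple $(V_1,\dots,V_p)$ of disjoint proper families over $\Delta^p$. By Segal \cite[\S1]{Se}, $BA$ is connected and is again a $\Gamma$-space, and if $\pi_0A$ is a group then the natural map $A\to\Omega BA$ is a weak equivalence.

\begin{definition}
A \emph{long family} is a family with a smooth function $\alpha\colon V\to(0,1)$ such that $(f,\alpha)\colon V\to N\times(0,1)$ is proper. It is \emph{broken} over $x\in N$ if $\alpha(f^{-1}(x))\neq(0,1)$, and \emph{broken} if this holds for all $x$. A \emph{cut} is a continuous function $a\colon N\to(0,1)$ whose graph misses the image of $(f,\alpha)$.
\end{definition}

Since the image of $(f,\alpha)$ is closed, a long family is broken if and only if it has cuts locally. Let $LA$ be the simplicial set of long families of the same kind as $A$, and let $L^cA\subset LA$ consist of the simplices that have a cut.

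A \emph{concordance} is a family over $N\times\R$ transverse to $N\times\{0,1\}$. After reparametrizing $\R$, we always take it to be a product over $(-\infty,\frac13]$ and over $[\frac23,\infty)$. A family over $\R^m$ is \emph{bounded} if $f(V)$ is bounded. Concordances of bounded families are required to be bounded over $[0,1]$.

\begin{lemma}\label{dict}
The sets $\pi_mA$, $\pi_mLA$ and $\pi_mL^cA$ consist of the concordance classes of bounded families over $\R^m$ that are, respectively, proper, long, and broken long. The class of a family is obtained by restricting it to a triangulated cube.
\end{lemma}

The proof is in the Appendix. For genuine families we may ignore the embedding in $N\times\R^t$. Embeddings exist by Whitney's theorem, and two of them, placed in complementary coordinates, are joined by a linear isotopy. We may also ignore equations. They exist locally and are closed under convex combinations, so they exist globally and extend over concordances. Hence
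\begin{equation}\label{forget}
\pi_mL\M'\cong\pi_mL\M\qquad\text{and}\qquad\pi_mL^c\M'\cong\pi_mL^c\M .
\end{equation}

\section{The classifying space $BA$}\label{s:cuts}

Let $x_0,\dots,x_p$ be the barycentric coordinates on $\Delta^p$. Define a simplicial map $\iota\colon BA\to LA$ as follows. Given $(V_1,\dots,V_p)$, take the union of the $V_j$, put $\alpha=x_0+\dots+x_{j-1}$ on $V_j$, and discard the points where $\alpha\notin(0,1)$.

\begin{proposition}\label{cuts}
There is a zigzag of weak equivalences $BA\simeq L^cA$, natural in $A$, under which $\iota$ is homotopic to the inclusion $L^cA\subset LA$.
\end{proposition}

\begin{proof}
Let $Y_{p,q}$ be the set of long families over $\Delta^q$ equipped with cuts $a_0\le\dots\le a_p$. This is a bisimplicial set. We use twice that a levelwise weak equivalence of bisimplicial sets induces a weak equivalence of diagonals \cite[IV.1.7]{GJ}.

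The maximum of two cuts is a cut. So the poset of cuts of a simplex of $L^cA$ is directed, and its nerve is contractible. Therefore forgetting the cuts is a weak equivalence $\diag Y\to L^cA$.

The cuts divide $V$ into open and closed pieces $V_0,\dots,V_{p+1}$, listed from bottom to top. The pieces $V_1,\dots,V_p$ are proper, and they define a map $\pi\colon Y_{p,\bullet}\to A(\mathbf p)$ that is simplicial in $p$.

Let $\chi$ be a smooth function on $V$ equal to $0$ on $V_0$ and to $1$ on $V_{p+1}$. Put
\begin{equation}\label{slide}
\alpha_\tau=(1-\tau)\alpha+\tau\chi,\qquad 0\le\tau\le1,
\end{equation}
and discard the points where $\alpha_\tau\notin(0,1)$. The result is a long family, since $\alpha_\tau\le\alpha$ on $V_0$, $\alpha_\tau\ge\alpha$ on $V_{p+1}$, and the other pieces are compact over $\Delta^q$. If $\chi$ is chosen naturally, then (\ref{slide}) defines a simplicial homotopy: substitute for $\tau$ the affine function given by a simplex of $\Delta^1$.

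First take $\chi=j/(p+1)$ on $V_j$, and move $a_j$ linearly to the constant $(j+\frac12)/(p+1)$. This is a deformation retraction of $Y_{p,\bullet}$ onto a copy of $A(\mathbf p)$, and it ends with $\pi$. Hence $\pi\colon\diag Y\to BA$ is a weak equivalence.

Next let $p=q$ and take $\chi=x_0+\dots+x_{j-1}$ on $V_j$. This gives a homotopy from the forgetful map $\diag Y\to LA$ to $\iota\pi$. It keeps the empty family empty.
\end{proof}

\section{The Breaking Lemma}\label{s:break}

This is the only section that uses the hypothesis of Theorem~\ref{main}.

\begin{lemma}[Breaking Lemma]\label{break}
Under the hypothesis of Theorem~\ref{main}, the map $\pi_mL^c\M\to\pi_mL\M$ is bijective for $m\ge1$.
\end{lemma}

\begin{proof}
Consider a bounded genuine long family over $N=\R^m$, or a concordance of such families over $N=\R^m\times\R$. By Lemma~\ref{dict}, it suffices to break it over a given compact set $E\subset N$, by a concordance that is supported over a given neighborhood of $E$ and keeps broken fibers broken. For surjectivity, $E$ is the closure of $f(V)$. For injectivity, $E$ is the closure of the part of $f(V)$ over $[\frac13,\frac23]$.

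By (R3) and Sard's theorem, for each $x\in N$ there is a regular value $(x,a)$ of $(f,\alpha)$. If $d<1$, regular values are not attained, so the family is already broken.

Let $d\ge1$. Choose finitely many open boxes $U_i\times J_i\subset N\times(0,1)$, lying over the given neighborhood, over which $(f,\alpha)$ is a trivial bundle. Choose them so that compact sets $E_i\subset U_i$ cover $E$. Shrink the intervals $J_i$ to make them disjoint. We modify each box $U\times J$ whose fiber $M$ is not empty.

The map $(f,\alpha)$ is proper, has a connected target, and misses a point. So $M$ bounds a compact $d$-manifold $P$. Let $D\subset\R^2$ be the disc of radius $\frac12$, and put
\[
Q=\bigl(M\times(\R^2\setminus\Int D)\bigr)\cup_{M\times\partial D}\bigl(P\times\partial D\bigr).
\]
Project each piece to its second factor. Perturb this map near $P\times\partial D$ to a smooth proper map $(\mu,\gamma)\colon Q\to\R^2$ with $\mu$ a Morse function. It misses a neighborhood of the origin, and outside the unit disc it is the product bundle with fiber $M$.

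Identify $J$ with $\R$. Let $\lambda\colon U\to[0,2]$ equal $0$ on the chosen compact subset of $U$, and $2$ outside a larger compact set. Put $\lambda_\tau=2(1-\tau)+\tau\lambda+c$. For a small generic $c$, both $\lambda_1$ and the whole homotopy are transverse to $\mu$. Replace the part $M\times U\times J$ of $V$ by
\[
\{(x,q)\in U\times Q:\ \mu(q)=\lambda_\tau(x)\},\qquad f=x,\quad\alpha=\gamma(q).
\]
As $\tau$ varies this is a concordance. It is genuine, being a transverse pullback of the Morse function $\mu$, and it starts with the given family. For $\tau=1$ the level $0\in J$ is missed over the chosen compact subset. Nothing changes outside a compact part of the box, and all points of the box were attained before, so broken fibers stay broken.
\end{proof}

Proposition~\ref{cuts}, Lemma~\ref{break} and (\ref{forget}) give the following.

\begin{corollary}\label{cor}
The map $B\M'\to B\M$ is a weak equivalence. Under the hypothesis of Theorem~\ref{main}, the map $\iota\colon\pi_mB\M'\to\pi_mL\M'$ is bijective for $m\ge1$.
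\end{corollary}

\section{The Staircase Lemma}\label{s:stair}

\begin{definition}
A \emph{$k$-framed solution} in $\R^m$ is a triple $(W,\Phi,\alpha)$, where $\Phi\colon W\to\R^m$ is an $\cR$-map and $\alpha\colon W\to\R^k$ is a smooth map with compact zero set. Only the germ along $\alpha^{-1}(0)$ matters. A concordance is such a triple over $\R^m\times\R$, transverse to the two ends, whose zero set is compact over $[0,1]$. The set of concordance classes is denoted by $C(m,k)$. The \emph{suspension}
\[
\Sigma\colon C(m,k)\longrightarrow C(m+1,k+1)
\]
takes $(W,\Phi,\alpha)$ to $(W\times\R,\ \Phi\times\id,\ \alpha\times\id)$.
\end{definition}

Replacing $W$ by a relatively compact neighborhood of $\alpha^{-1}(0)$, we may assume that $\{|\alpha|\le\varepsilon\}$ is compact for some $\varepsilon>0$. The following two moves preserve the class of a triple.
\begin{enumerate}
\item[(i)] A homotopy of $\Phi$ through maps that are solutions along $\alpha^{-1}(0)$. Its track $(\Phi_\tau,\tau)$ is a solution near the zero set, by (R1) and (R2).
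\item[(ii)] A homotopy of $\alpha$ whose total zero set is compact. Here a component of $\alpha$ may take values in $\R/\Z$, since only values near $0$ matter.
\end{enumerate}

For $k\ge1$, disjoint union makes $C(m,k)$ a group. Indeed, replace $\alpha_1$ by $\alpha_1^2-\varepsilon^2$. The new triple is null, by the homotopy to $\alpha_1^2+\varepsilon^2$. It is a disjoint union of two parts, and the part near $\alpha_1=\varepsilon$ represents the original class.

A bounded genuine long family gives the $1$-framed solution $(V,f,\alpha-\frac12)$. Conversely, a $1$-framed solution or concordance gives a long family if we restrict it to $\{|\alpha|<\varepsilon\}$ and rescale $\alpha$. Stretching $\alpha$ about $\frac12$ is a concordance of long families, so these constructions are inverse to each other:
\begin{equation}\label{one}
\pi_mL\M\cong C(m,1).
\end{equation}

\begin{lemma}[Staircase Lemma]\label{stair}
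For $k\ge1$ the suspension $\Sigma\colon C(m,k)\to C(m+1,k+1)$ is bijective.
\end{lemma}

\begin{proof}
Write a $(k+1)$-framed solution $\xi=(W,\Phi,\alpha)$ as
\[
\Phi=(f,y)\colon W\to\R^m\times\R,\qquad \alpha=(s,w,z)\colon W\to\R^{k-1}\times\R\times\R.
\]
Let $r$ and $\varphi$ be the polar coordinates of $(w,z)$. On $\{r>0\}$ let $\theta=g(\varphi)\in\R/\Z$, where $g\colon[-\pi,\pi]\to[-\frac12,\frac12]$ is smooth and non-decreasing, $g(0)=0$, $g'(0)>0$, and $g(\varphi)=\pm\frac12$ for $\pm\varphi\ge\pi/2$. As a function of $(w,z)$, it vanishes exactly on the positive $w$-axis, and
\begin{equation}\label{mono}
\partial\theta/\partial z\ge0\ \text{ everywhere},\qquad \partial\theta/\partial z>0\ \text{ where }\theta=0.
\end{equation}

The set $Z=\{s=0,\ r=\varepsilon\}$ is compact. By (R2), there is $K>0$ such that
\begin{equation}\label{small}
(f,\ y+\kappa\theta)\ \text{ is a solution along $Z$ for all }\ 0\le\kappa\le1/K.
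\end{equation}
The choice of a local real lift of $\theta$ is immaterial, since it changes the map by a translation. Choose $c$ so that $0$ is a regular value of
\[
\eta=\theta+Ky-c\colon\ \{r>0\}\longrightarrow\R/\Z,
\]
and put $V=\eta^{-1}(0)$. Near $V$ we read $\eta$ as a real function that vanishes on $V$, and put $u=\eta/K$. Locally $u=y+\theta/K+\mathrm{const}$, and $(f,u)$ unfolds $f|V$. Hence $f|V$ is a solution near $V\cap Z$, and
\[
S\xi=\bigl(V,\ f|V,\ (s,r-\varepsilon)\bigr)
\]
is a $k$-framed solution in $\R^m$.

\emph{Surjectivity.} We show that $\xi$ is concordant to $\Sigma S\xi$. By (ii), deform $\alpha$ as follows:
\[
(s,w,z)\ \rightsquigarrow\ (s,w-\varepsilon,z)\ \rightsquigarrow\ (s,r-\varepsilon,\theta)\ \rightsquigarrow\ (s,r-\varepsilon,\eta)\ \rightsquigarrow\ (s,r-\varepsilon,u).
\]
The first step is a translation. The second is linear near the common zero set; it creates no zeros there because the Jacobian of $(r,\theta)$ at $(w,z)=(\varepsilon,0)$ is positive diagonal. The third uses $\theta+\tau(Ky-c)$, and all zeros stay in $Z$. The last is a rescaling.

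Now deform $y$ linearly to $u$ near $V$. The intermediate functions are locally $y+\tau\theta/K+\mathrm{const}$, so (\ref{small}) and (i) apply. We have reached the triple $(W,(f,u),(s,r-\varepsilon,u))$.

Finally, near $V\cap Z$ identify $W$ with a neighborhood of $V\times\{0\}$ in $V\times\R$, with second coordinate $u$. Evaluate $f$, $s$ and $r$ at $(v,\tau u)$ instead of $(v,u)$, and let $\tau$ decrease from $1$ to $0$. The zero set is unchanged, and each map $(f(v,\tau u),u)$ unfolds $f|V$. The result is $\Sigma S\xi$.

\emph{Injectivity.} Apply the construction $S$ to a concordance from $\Sigma\xi_0$ to $\Sigma\xi_1$, treating the concordance parameter as a component of $f$. This gives a concordance from $S\Sigma\xi_0$ to $S\Sigma\xi_1$. It remains to show that $S\Sigma\xi_0$ is concordant to $\xi_0=(W_0,f,(s,w))$; the same argument then applies to $\xi_1$.

For $\Sigma\xi_0$, the manifold $W$ is open in $W_0\times\R$, and $y=z$ is the second coordinate. Consider
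\[
\eta_\tau=\theta+\tau(Kz-c),\qquad0\le\tau\le1 .
\]
By (\ref{mono}), $\partial\eta_\tau/\partial z>0$ wherever $\eta_\tau=0$. So the zero set of this homotopy projects to $W_0\times[0,1]$ by a local diffeomorphism, and on it $(f,\tau)$ is a solution. Together with $(s,r-\varepsilon)$, it is a concordance. Its end at $\tau=1$ is $S\Sigma\xi_0$. Its end at $\tau=0$ is $(W_0,f,(s,w-\varepsilon))$, which is concordant to $\xi_0$ by (ii).
\end{proof}

\begin{remark}
In the coordinates $(w,z,y)$, the surface $\eta=0$ is a spiral staircase of small pitch. It is a deformation of the half-plane $z=0$, $w>0$, so it carries the right bordism class. It is also almost horizontal, so it cuts out a solution. The hypothesis $k\ge1$ provides the variable $w$, without which the staircase has no room to turn.
\end{remark}

\section{Stable formal solutions as framed solutions}\label{s:formal}

Let $C_n$ be the colimit of the sets $C(n+t,t)$ under $\Sigma$. For a formal family $V\subset\R^m\times\R^t$, identify $\nu_x$ with the orthogonal complement of $T_xV$, and define
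\begin{equation}\label{real}
\Phi\colon V\times\R^t\longrightarrow\R^{m+t},\qquad\Phi(x,z)=x-F_x(-z),
\end{equation}
near $V\times\{0\}$. In tubular coordinates around $V$, this map unfolds the germs $-F_x(-z)$. By (R1), it is therefore a solution near $V\times\{0\}$.

Frame $\Phi$ by $z$ if the family is bounded and proper, and by $(\alpha-\frac12,z)$ if it is bounded and long. The construction applies to concordances, and increasing $t$ suspends the result. By Lemma~\ref{dict} we obtain maps
\[
\rho\colon\pi_nh\M\longrightarrow C_n\qquad\text{and}\qquad\rho\colon\pi_{n+1}Lh\M\longrightarrow C_n .
\]

\begin{lemma}\label{formal}
The map $\rho\colon\pi_nh\M\to C_n$ is bijective for $n\ge0$.
\end{lemma}

\begin{proof}
Let $(W,\Phi,\alpha)$ represent an element of $C(n+t,t)$. Perturb $\alpha$ so that $0$ is a regular value. Then $\alpha^{-1}(0)$ is a closed manifold of dimension $n+d$. Suspend until $t$ is large and, using (R2), perturb $\Phi$ so that it embeds this manifold. Let $V\subset\R^{n+t}$ be the image, and let $p$ be the nearest point projection to $V$.

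Near $\alpha^{-1}(0)$, the pair $(x,z)=(p\Phi,\alpha)$ identifies $W$ with $V\times\R^t$. In these coordinates $\Phi(x,z)-x\in\nu_x$, so $\Phi$ has the form (\ref{real}) for a unique $F$. Each $F_x$ is an $\cR$-germ by (R1). This proves surjectivity.

For injectivity, apply the same argument to a concordance. Near the ends it already has the form (\ref{real}), so the perturbations can be supported away from them.
\end{proof}

\begin{lemma}\label{holo}
The composition $\pi_{n+1}L\M'\to\pi_{n+1}Lh\M\xrightarrow{\rho}C_n$ is bijective.
\end{lemma}

\begin{proof}
By (\ref{forget}), (\ref{one}) and the Staircase Lemma, it suffices to show that the composition takes a long family to the $t$-fold suspension of $(V,f,\alpha-\frac12)$. By (\ref{forget}) we may choose the equations freely. Let $G_x(e)$ be the unique small vector $b\in\nu_x$ with $e-b\in V$.

With this choice, $v=x-z-F_x(-z)$ lies in $V$, and $v=x$ when $z=0$. So $(v,z)$ are coordinates near $V\times\{0\}$. In these coordinates,
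\[
\Phi=v+z=(f(v),\ \beta(v)+z),
\]
where $\beta$ is the projection to $\R^t$. Shrinking $\beta$ to $0$ deforms $\Phi$ through solutions to $f\times\id$. The linear homotopy from $(\alpha(x)-\frac12,z)$ to $(\alpha(v)-\frac12,z)$ has constant zero set. Now apply the moves (i) and (ii).
\end{proof}

\section{The proof of the bordism principle}\label{s:proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The bijection $\pi_0h\M\cong C_0$ respects disjoint unions, and $C_0$ is a group. So $h\M\to\Omega Bh\M$ is a weak equivalence, and $h\M$ is an infinite loop space. For $n\ge0$ consider the diagram
\[
\begin{CD}
\pi_{n+1}B\M' @>>> \pi_{n+1}Bh\M @<{\cong}<< \pi_nh\M\\
@V{\iota}VV @V{\iota}VV @VV{\rho}V\\
\pi_{n+1}L\M' @>>> \pi_{n+1}Lh\M @>{\rho}>> C_n .
\end{CD}
\]

The left square commutes by the naturality of $\iota$. In the right square, the upper arrow is induced by the map $h\M\times\Delta^1\to Bh\M$, where we use $x_0$ as the coordinate on $\Delta^1$. Followed by $\iota$, it takes a proper family $V$ to the long family $V\times(0,1)$, with $\alpha$ the projection. The image of the latter under $\rho$ is $\Sigma\rho(V)$, up to a translation and a cyclic permutation of the last $t+1$ coordinates in both the target and the framing. We may take $t$ even, and then this permutation is isotopic to the identity. So the right square commutes too.

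By Lemma~\ref{formal}, the map $\rho\iota\colon\pi_{n+1}Bh\M\to C_n$ is therefore bijective. By Corollary~\ref{cor} and Lemma~\ref{holo}, so is its composition with $\pi_{n+1}B\M'\to\pi_{n+1}Bh\M$. Hence the latter map is bijective for all $n\ge0$.

Classifying spaces are connected, so both maps
\[
B\M\longleftarrow B\M'\longrightarrow Bh\M
\]
are weak equivalences. They underlie maps of $\Gamma$-spaces, which are then levelwise weak equivalences by the Segal condition. It follows that $B^n\M\simeq B^nh\M$ for all $n\ge1$, and that $\mathfrak A_\cR$ is an equivalence.
\end{proof}

\appendix
\section{Homotopy groups as concordance classes}

We adapt the argument of Madsen and Weiss \cite[Appendix A]{MW} to families that have only transverse pullbacks; compare \cite{Sa}.

\begin{proof}[Proof of Lemma~\ref{dict}]
Let $X$ be $A$, $LA$ or $L^cA$, and let $\xi$ be a bounded family of the corresponding type. Choose a large cube $I\subset\R^m$ and a fine rectilinear triangulation $T$ of $I$, with ordered vertices and with the interior vertices in general position. By Sard's theorem, $f$ is transverse to all simplices. If $\xi$ is broken, it has a cut over each of them. So $\xi$ defines a map $\xi|T\colon(T,\partial T)\to(X,\emptyset)$.

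By relative subdivision and general position, such triangulations of the two ends of a concordance extend over $I\times[0,1]$. Hence the homotopy class of $\xi|T$ depends only on the concordance class of $\xi$.

Conversely, let $g\colon T\to X$ be a simplicial map on an ordered triangulation of a cube. We smooth $g$ as follows. Let $x_v$ be the barycentric coordinates, and choose a smooth partition of unity $\{\psi_v\}$ with $\psi_v$ supported in the open star of the vertex $v$. Given positive weights $c_v$, let $h_\tau(x)$ be the point whose barycentric coordinates are proportional to
\[
c_v^{\,\tau}\bigl((1-\tau)x_v+\tau\psi_v(x)\bigr).
\]
Then $h_0=\id$, and $h$ maps each prism $\sigma\times[0,1]$ smoothly to the simplex $\sigma$.

For $\tau>0$, varying the weights moves $h_\tau(x)$ in every direction within the open face containing it, and the family $g(\sigma)$ is transverse to that face. By the parametric transversality theorem, for almost all weights $h$ is transverse to $g$ on every simplex of $T\times\Delta^1$. It thus pulls $g$ back to a simplicial homotopy from $g$ to $h_1^*g$.

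Every point of an open simplex $\sigma$ has a neighborhood in the cube that $h_1$ maps smoothly into the closure of $\sigma$. So $h_1^*g$ is the restriction to $T$ of a smooth family over the cube. This family is empty near every simplex on which $g$ is empty, and it is broken if $X=L^cA$.

By simplicial approximation \cite{Ka}, every element of $\pi_mX$ is represented by such a map $g$ with $g(\partial T)=\emptyset$. This proves surjectivity.

For injectivity, suppose that $\xi_0|T$ and $\xi_1|T$ are homotopic relative to $\partial T$. By simplicial approximation they extend to a simplicial map on a triangulation of $I\times[0,1]$ that is empty on $\partial I\times[0,1]$. Smoothing it gives a concordance from $h_1^*\xi_0$ to $h_1^*\xi_1$. On each end, $h_1$ is a smooth self-map of $I$ that is homotopic to the identity through maps preserving $\partial I$. A generic such homotopy pulls $\xi_i$ back to a concordance from $\xi_i$ to $h_1^*\xi_i$.
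\end{proof}

\end{document}
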